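# A Short Proof of the "Periodicity" Theorem for Attaching Maps of Suspended Two-Cell Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of a theorem of Yang, Lei and Wu: the third cell of the homotopy fiber of the pinch map $\Sigma C_f\to S^{n+k+2}$ is attached through an iterated suspension of $f\in\pi_{n+k}(S^n)$. The proof uses one triple Samelson product and a count of letters in an Adams–Hilton model. It needs no loop space decomposition and no spectral sequence calculation. It applies at every prime $p\neq3$, and at $p=3$ for even $n$, with no condition on cup products. As a complement, we show that the indeterminacy in the theorem can be removed.

**Contents.** 1. Introduction · 2. Conventions · 3. Preliminary homology theory · 4. Preliminary homotopy theory · 5. The homology of the looped two-cell skeleton · 6. Proof of the main theorem · 7. A complement: removing the indeterminacy

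## 1. Introduction

The aim of this paper is to explain by elementary means why the attaching map of a suspended two-cell complex reappears in the fiber of its pinch map.

Fix a prime $p$ and a map $f\colon S^{n+k}\to S^n$, where $n\ge2$ and $k\ge0$. If $k=0$, let $f$ have degree $p^a$ with $a\ge1$. The homotopy groups of $\Sigma C_f$ are commonly computed from the fiber sequence
$$F\longrightarrow \Sigma C_f\xrightarrow{\ q\ }S^{n+k+2},$$
where $q$ is the pinch map. Gray [5] showed that
$$F=F^{(2)}\cup_\beta e^{3n+2k+3}\cup e^{4n+3k+4}\cup\cdots,\qquad F^{(2)}=S^{n+1}\cup_{[\iota_{n+1},\Sigma f]}e^{2n+k+2}.$$
To compute beyond the range controlled by $F^{(2)}$, one has to know $\beta$.

Localize at $p$, and assume that
$$p\neq3\quad\text{or}\quad n\text{ is even}.\tag{H}$$
The homotopy fiber of the pinch map $F^{(2)}\to S^{2n+k+2}$ then has the form $G=(S^{n+1}\vee S^{3n+k+2})\cup e^{5n+2k+3}\cup\cdots$. Write $j_4\colon S^{3n+k+2}\to G$ for the inclusion of the second sphere, and $j_3\colon G\to F^{(2)}$ for the fiber inclusion.

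**Theorem 1.1 (Main Theorem; see Theorem 6.2).** *Assume* (H). *After $\beta$ is multiplied by a suitable unit of $\mathbb Z_{(p)}$,*
$$\beta\equiv j_3j_4\circ\Sigma^{2n+k+2}f \mod I\circ\Sigma^{2n+k+2}f.$$
*Here $I\subseteq\pi_{3n+k+2}(F^{(2)})$ is the submodule defined in* [9] *and recalled in Subsection 4.2.*

Multiplying $\beta$ by a unit does not change the homotopy type, and the same normalization is made in [9].

**Remark 1.1 (The hypotheses).** Yang, Lei and Wu [9] proved this theorem for $p=2$, and for $p\ge5$ with $n$ and $k+1$ even. In both cases they assume that cup products vanish in $\widetilde H^*(C_f;\mathbb Z/p)$. Condition (H) contains these cases. It also admits maps of Hopf invariant one, and the prime $3$ for even $n$, both of which were left open there. We make no claim for $p=3$ and odd $n$.

**Remark 1.2 (The idea of the proof).** A triple Samelson product gives a map $\Sigma^{2n+k+1}C_f\to\Omega F$. Any map between these spaces yields a relation
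$$t\beta=(c\,j_3j_4+\gamma)\circ\Sigma^{2n+k+2}f,\qquad t,c\in\mathbb Z_{(p)},\quad \gamma\in I,$$
so the task is to show that $t$ and $c$ are units. Each is detected by a single monomial in $H_*(\Omega\Sigma C_f;\mathbb Z/p)=T(x,y)$: the monomial $xyy$ detects $t$, and $xxy$ detects $c$.

**Remark 1.3 (Relation to earlier work).** Zhu and Jin [11] showed that $\beta$ belongs to a third order Whitehead product. Zhu [10] used this to restrict the form of $\beta$ when $k<n$.

From [9] we take the plan of mapping $\Sigma^{2n+k+1}C_f$ into $\Omega F$ and testing the two coefficients in loop space homology, including the use of torsion-freeness to dispose of $I$. The spherical class in $C_f\wedge C_f$, and its combination with the triple bracket, are due to Chen and Wu [3, Propositions 2.1 and 3.1] for $p=2$. Odd primes are treated in [9]. We prove what we need of these ideas directly, and quote no result from [3] or [9].

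The simplification is that the map need not split off a factor of $\Omega F$, and that $H_*(\Omega F)$ and $H_*(\Omega G)$ need not be computed. This removes Selick–Wu's $\mathrm A^{\min}$-theory and the Eilenberg–Moore and Hopf module arguments of [9]. The Serre spectral sequence calculations and rationalized Toda brackets of [9] are replaced by the short Lemmas 4.2 and 5.1.

The inclusion $j_4$ depends on a choice of splitting. A good choice gives a sharper statement, which is not used in the proof of Theorem 1.1.

**Theorem 1.2 (see Theorem 7.1).** *Assume* (H). *One can choose $j_4$ so that $\beta=j_3j_4\circ\Sigma^{2n+k+2}f$ up to a unit of $\mathbb Z_{(p)}$.*

## 2. Conventions

Spaces and maps are pointed. They are constructed integrally and then localized at $p$, without change of notation. (A $p$-local class $f$ is a unit multiple of an integral one, so nothing is lost.) We assume (H) throughout. Homology has coefficients in $\mathbb Z/p$ unless others are displayed. We put
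$$m=n+k+1,\qquad N=2n+m+1=3n+k+2,\qquad C=C_f=S^n\cup e^m.$$
Thus $m>n\ge2$, and $\widetilde H_*(C)$ has a basis $x,y$ with $|x|=n$ and $|y|=m$.

In the tensor algebra $T(x,y)$ we write $[a,b]=ab-(-1)^{|a||b|}ba$. The *weight* of a monomial is the number of letters $y$ in it. The names $j_{2.5},j_3,j_{3.5},j_4,q_2$ for maps agree with those of [9].

## 3. Preliminary homology theory

### 3.1. Two classical theorems

**Proposition 3.1 (Bott–Samelson [2]).** *For a connected complex $X$, the canonical map $E\colon X\to\Omega\Sigma X$ induces an algebra isomorphism $T(\widetilde H_*(X))\cong H_*(\Omega\Sigma X)$.* $\square$

We therefore identify $H_*(\Omega\Sigma C)$ with $T(x,y)$.

**Proposition 3.2 (Adams–Hilton [1]).** *Let $X$ be a CW complex with one $0$-cell and no $1$-cells, and let $\Lambda$ be a commutative ring. The algebra $H_*(\Omega X;\Lambda)$ is the homology of a differential graded tensor algebra over $\Lambda$ having one generator of degree $r-1$ for each cell of $X$ of dimension $r\geq 2$.* $\square$

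### 3.2. The triple Samelson product in homology

Let $w_X=\langle\langle E,E\rangle,E\rangle\colon X\wedge X\wedge X\to\Omega\Sigma X$ be the triple Samelson product. It is natural in $X$.

**Lemma 3.3.** *For $a,b,c\in\{x,y\}$, the class $(w_C)_*(a\otimes b\otimes c)$ equals $[[a,b],c]$ modulo monomials of smaller weight than $abc$.*

**Proof.** Write $\Delta a=\sum a'\otimes a''$ for the coproduct and $\chi$ for the antipode. The commutator $g^{-1}h^{-1}gh$ induces
$$a\otimes b\longmapsto\sum(-1)^{|a''||b'|}\chi(a')\chi(b')a''b''.$$
For primitive $a$ and $b$, the four terms add up to $[a,b]$, which is again primitive. This proves the lemma when $y$ is primitive.

In general $x$ is primitive, while $\Delta y=y\otimes1+1\otimes y+\lambda\,x\otimes x$ and $\chi(y)=-y+\lambda x^2$ for some scalar $\lambda$. So the product, coproduct and antipode do not raise weight, and modulo smaller weight they agree with those for $\lambda=0$. The lemma follows. $\square$

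## 4. Preliminary homotopy theory

### 4.1. The fiber of a pinch map

We use Gray's relative James construction only through the following special case.

**Proposition 4.1 (Gray [5]).** *Let $g\colon S^a\to S^b$ with $a\ge b\ge2$. The homotopy fiber of the pinch map $C_g\to S^{a+1}$ has a cell structure*
$$S^b\cup_{[\iota_b,g]}e^{b+a}\cup e^{b+2a}\cup\cdots,$$
*and its suspension is a wedge of spheres. The inclusion $i$ of its bottom cell is the canonical lift of $S^b\subset C_g$. The connecting homomorphism satisfies $\partial(\Sigma z)=i\circ g\circ z$ for $z\in\pi_*(S^a)$.* $\square$

Put $\iota=\iota_{n+1}$ and $\alpha=[\iota,\Sigma f]$. Taking $g=\Sigma f$ gives
$$F=F^{(2)}\cup_\beta e^{n+2m+1}\cup e^{n+3m+1}\cup\cdots,\qquad F^{(2)}=S^{n+1}\cup_\alpha e^{n+m+1}.\tag{1}$$

Taking $g=\alpha$ describes the fiber $j_3\colon G\to F^{(2)}$ of the pinch map $q_2\colon F^{(2)}\to S^{n+m+1}$. By the standard properties of Whitehead products [8, Chapter X], the second cell of $G$ is attached by
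$$[\iota,\alpha]=\pm[\iota,[\iota,\iota]]\circ\Sigma^{2n+1}f.$$
The Jacobi identity gives $3[\iota,[\iota,\iota]]=0$, and $2[\iota,\iota]=0$ when $n$ is even. Under (H) the attaching map therefore vanishes, and
$$G=(S^{n+1}\vee S^N)\cup e^{N+n+m}\cup\cdots.\tag{2}$$
Fix any such splitting. Let $j_{3.5}$ be the inclusion of the bottom cell and $j_4$ that of $S^N$. Then $j_{2.5}=j_3j_{3.5}$ is the inclusion $S^{n+1}\subset F^{(2)}$.

### 4.2. The submodule $I$

By the Freudenthal theorem, $\Sigma\colon\pi_{N-1}(S^{n+m})\to\pi_N(S^{n+m+1})$ is an isomorphism, and both groups are the stable $n$-stem. Suppose that $\Sigma z$ lies in the image of $q_{2*}\colon\pi_N(F^{(2)})\to\pi_N(S^{n+m+1})$. Then $j_{3.5}\alpha z=\partial(\Sigma z)=0$, so $\alpha z=0$ by (2).

Hence $z$ has a *coextension* $\tilde z\in\pi_N(F^{(2)})$ in the sense of Toda [7, Chapter I]. On one hemisphere, $\tilde z$ is the cone on $z$, mapped into the top cell. On the other, it is a null-homotopy of $\alpha z$ in $S^{n+1}$. It satisfies $q_2\tilde z=\pm\Sigma z$.

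Following [9], choose a minimal generating set $\Sigma z_1,\dots,\Sigma z_d$ of $\operatorname{Im}q_{2*}$ and coextensions $\tilde z_i$, and set
$$I=j_{2.5}\circ\pi_N(S^{n+1})+\langle\tilde z_1,\dots,\tilde z_d\rangle.$$

**Lemma 4.2.** *The module $I$ is torsion, and $\pi_N(F^{(2)})=\langle j_3j_4\rangle+I$.*

**Proof.** By (2), the kernel of $q_{2*}$ is $j_{2.5}\circ\pi_N(S^{n+1})+\langle j_3j_4\rangle$. Since $I$ maps onto $\operatorname{Im}q_{2*}$, the second assertion follows.

By Serre's finiteness theorem, $\pi_N(S^{n+1})$ is finite, because $N>2n+1$. The image of $\tilde z_i$ in $\pi_N(F^{(2)},S^{n+1})$ comes from $\pi_N(CS^{n+m},S^{n+m})\cong\pi_{N-1}(S^{n+m})$, which is also finite. By the exact sequence of the pair, $\tilde z_i$ has finite order. $\square$

## 5. The homology of the looped two-cell skeleton

We need one fact about $\Omega F^{(2)}$ for each of the two coefficients in Remark 1.2.

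**Lemma 5.1.**

1. *Every class in the image of $H_{n+2m}(\Omega F^{(2)})\to H_{n+2m}(\Omega\Sigma C)$ is a linear combination of monomials of weight at most one.*
2. *The module $H_{2n+m}(\Omega F^{(2)};\mathbb Z_{(p)})$ is torsion free.*

**Proof.** The Adams–Hilton model of $F^{(2)}$ is $T(u,v)$ with $|u|=n$ and $|v|=n+m$. For degree reasons, $du=0$ and $dv\in T(u)$.

(1) Work over $\mathbb Z/p$. The class of $u$ maps to a nonzero multiple of $x$, so no power of $u$ is a boundary. Hence $dv=0$ and $H_*(\Omega F^{(2)})=T(u,v)$. The image of $v$ has degree $n+m<2m$, so its monomials have weight at most one. A monomial in $u,v$ of degree $n+2m<2|v|$ contains $v$ at most once. This proves (1).

(2) Consider a monomial in $u,v$ of degree $2n+m+1$. This degree is less than $2|v|$, so $v$ occurs at most once. If $v$ occurred once, the letters $u$ would have total degree $n+1$, which is not a multiple of $n$. So the monomial is a power of $u$, and is a cycle. There are therefore no nonzero boundaries in degree $2n+m$, and the homology in that degree is a submodule of a free module. $\square$

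## 6. Proof of the main theorem

### 6.1. A map into $\Omega F$

Let $W=(S^n\wedge C)\cup(C\wedge S^n)\subset C\wedge C$, and let $e\in\pi_{n+m}(W,S^{2n})$ be the class of the top cell of $S^n\wedge C$. The switching map $\tau$ of $W$ has degree $(-1)^n$ on $S^{2n}$. Since $\partial e=\pm\Sigma^nf$ is a suspension, we have $\partial\tau_*e=(-1)^n\partial e$. Therefore $e-(-1)^n\tau_*e$ comes from a map
$$s\colon S^{n+m}\to W\subset C\wedge C,$$
whose Hurewicz image is
$$x\otimes y+\varepsilon\,y\otimes x,\qquad\varepsilon=-(-1)^{n+nm}.$$

Put $D=C\wedge S^{n+m}\simeq S^{2n+m}\cup_{\Sigma^{n+m}f}e^{n+2m}$, and let $\bar x,\bar y$ be its bottom and top homology classes. Define
$$\theta=w_C\circ(1\wedge s)\colon D\longrightarrow\Omega\Sigma C.$$

**Lemma 6.1.** *The map $\theta$ lifts to a map $\Theta\colon D\to\Omega F$. The monomial $xxy$ has nonzero coefficient in $\theta_*\bar x$, and the monomial $xyy$ has nonzero coefficient in $\theta_*\bar y$.*

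**Proof.** Write $q=\Sigma q_0$, where $q_0\colon C\to S^m$ is the pinch map. By naturality,
$$\Omega q\circ\theta=w_{S^m}\circ\bigl(q_0\wedge((q_0\wedge q_0)\circ s)\bigr).$$
This is null because $q_0\wedge q_0$ is constant on $W$. So $\theta$ lifts.

By Lemma 3.3, modulo monomials of smaller weight,
$$\theta_*\bar x\equiv[[x,x],y]+\varepsilon[[x,y],x],\qquad \theta_*\bar y\equiv[[y,x],y]+\varepsilon[[y,y],x].$$
The coefficient of $xxy$ in the first expression is
$$(1-(-1)^n)+\varepsilon\cdot\varepsilon=2-(-1)^n.$$
The coefficient of $xyy$ in the second is
$$-(-1)^{nm}+\varepsilon\,((-1)^m-1)=\varepsilon\,\bigl((-1)^n+(-1)^m-1\bigr).$$
Each is $\pm1$ when $n$ is even, and $\pm1$ or $\pm3$ when $n$ is odd. By (H), both are nonzero modulo $p$. $\square$

### 6.2. The attaching map $\beta$

**Theorem 6.2.** *Assume* (H). *For every choice of $j_4$ and $I$ as in Section 4, there is a unit $\ell\in\mathbb Z_{(p)}$ such that*
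$$\ell\beta\equiv j_3j_4\circ\Sigma^{2n+k+2}f\mod I\circ\Sigma^{2n+k+2}f.$$

**Proof.** Let $\Theta$ be any lift of $\theta$. We proceed in three steps.

**Step 1: a relation between $\beta$ and $f$.** By (1), the pair $(\Omega F,\Omega F^{(2)})$ is $(n+2m-1)$-connected. The $\mathbb Z_{(p)}$-module
$$\pi_{n+2m}(\Omega F,\Omega F^{(2)})\cong\pi_{n+2m+1}(F,F^{(2)})$$
is generated by the class $\kappa$ of the third cell, whose boundary is $\beta$.

Since $2n+m\le n+2m-1$, we may deform $\Theta$ to a map of pairs
$$\Theta\colon(D,S^{2n+m})\longrightarrow(\Omega F,\Omega F^{(2)}).$$
Let $\phi\in\pi_N(F^{(2)})$ be adjoint to its restriction to $S^{2n+m}$. The top cell of $D$ is sent to $t\kappa$ for some $t\in\mathbb Z_{(p)}$. Taking boundaries, and using $n+m+1=2n+k+2$, we get
$$\pm t\beta=\phi\circ\Sigma^{2n+k+2}f.\tag{3}$$

**Step 2: $t$ is a unit.** The image of $\Theta_*\bar y$ in $H_{n+2m}(\Omega F,\Omega F^{(2)})$ is, up to sign, the mod $p$ Hurewicz image of $t\kappa$. If $p$ divided $t$, this image would vanish, and $\Theta_*\bar y$ would come from $H_{n+2m}(\Omega F^{(2)})$. By Lemma 5.1(1), the monomial $xyy$ could then not occur in $\theta_*\bar y$. This contradicts Lemma 6.1.

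**Step 3: the coefficient of $j_3j_4$ is a unit.** By Lemma 4.2, we can write $\phi=c\,j_3j_4+\gamma$ with $c\in\mathbb Z_{(p)}$ and $\gamma\in I$. Consider the composite
$$h\colon\pi_N(F^{(2)})\cong\pi_{2n+m}(\Omega F^{(2)})\xrightarrow{\text{Hurewicz}}H_{2n+m}(\Omega F^{(2)};\mathbb Z_{(p)})\longrightarrow H_{2n+m}(\Omega\Sigma C;\mathbb Z/p).$$
By Lemma 5.1(2), $h$ annihilates torsion, so $h(\gamma)=0$ by Lemma 4.2. Hence
$$c\,h(j_3j_4)=h(\phi)=\pm\theta_*\bar x,$$
which is nonzero by Lemma 6.1. So $p$ does not divide $c$.

Composition with a suspension is $\mathbb Z_{(p)}$-linear. Dividing (3) by $c$ gives
$$\pm c^{-1}t\,\beta=j_3j_4\circ\Sigma^{2n+k+2}f+(c^{-1}\gamma)\circ\Sigma^{2n+k+2}f,$$
which is the assertion. $\square$

**Remark 6.1 (On the indeterminacy).** Step 3 shows that $j_3j_4$ has infinite order. By Lemma 4.2, $I$ is therefore exactly the torsion submodule of $\pi_N(F^{(2)})$. In particular, it is independent of all choices.

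## 7. A complement: removing the indeterminacy

Any lift $\Theta$ suffices for the main theorem. We now choose a particular one. The choice uses the fact that a commutator with one entry in a normal subgroup stays in that subgroup, as in the relative Samelson products of Cohen, Moore and Neisendorfer [4].

**Theorem 7.1.** *Assume* (H). *The splitting* (2) *can be chosen so that $\beta=j_3j_4\circ\Sigma^{2n+k+2}f$ up to a unit of $\mathbb Z_{(p)}$.*

**Proof.** It is enough to find a lift $\Theta$ for which $q_2\phi=0$. Indeed, in that case $\phi=j_3\psi$, where $\psi=c\,j_4+j_{3.5}\xi$ for some $\xi\in\pi_N(S^{n+1})$. By Step 3, $c$ is a unit. So $(j_{3.5},\psi)$ is another splitting (2), and (3) is the required formula with $\psi$ in place of $j_4$.

Model $(C,S^n)$ by a pair $(C,S)$ of pointed simplicial sets, and put $A=C/S$. Let $\Gamma X$ be the free simplicial group on $X$, with the basepoint as identity. By Milnor [6], $X\to\Gamma X$ is a natural group model of $E\colon X\to\Omega\Sigma X$. Hence $R=\ker(\Gamma C\to\Gamma A)$ models $\Omega F$, and its subgroup $\Gamma S$ models the loops on the bottom cell.

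Let $\bar R$ be the quotient of $R$ by the normal closure of $\Gamma S$ *in $R$*. In each simplicial degree, $\Gamma C\cong\Gamma S*\Gamma A$, and $R$ is the free product of the conjugates of $\Gamma S$ by the elements of $\Gamma A$. So $R\cong\Gamma S*\bar R$ in each degree. The classifying space of a free product is the wedge of the classifying spaces. Therefore $B\Gamma S\to BR\to B\bar R$ is a homotopy cofiber sequence in each degree, and hence after realization. Thus $R\to\bar R$ models $\Omega F\to\Omega(F/S^{n+1})$.

Write $(g,g')=g^{-1}g'^{-1}gg'$ and $g^{g'}=g'^{-1}gg'$. Since $R$ is normal and contains $S$, the triple commutator carries $C\wedge W$ into $R$. Its composite with $1\wedge s$ is our lift $\Theta$.

The bottom sphere of $D$ maps through $S\wedge W$. For simplices $a,b\in S$ and $z\in C$, the following identities hold after passing to $\bar R$:
$$((a,z),b)=1,\qquad((a,b),z)=(a,b)^{-1}(a^z,b^z)=(a^z,b^z).$$
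The element $a^z$ is trivial in $\bar R$ if $a=*$ or $z\in S$, so it defines a map $S\wedge A\to\bar R$. The two identities show that $S\wedge W\to\bar R$ factors as
$$S\wedge W\longrightarrow S\wedge S\wedge A\longrightarrow(S\wedge A)\wedge(S\wedge A)\longrightarrow\bar R,$$
where the middle map comes from the diagonal of $A$. That map has the form $S^{2n+m}\to S^{2n+2m}$, so it is null. Hence $q_2\phi$ becomes zero in $\pi_N(F/S^{n+1})$.

By Proposition 4.1, $\Sigma F$ is a wedge of spheres, so the inclusion $S^{n+m+1}\to F/S^{n+1}$ has a left inverse after suspension. Thus $\Sigma(q_2\phi)=0$. Since $\pi_N(S^{n+m+1})$ is in the stable range, $q_2\phi=0$. $\square$
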